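\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\boldmath The $f_2(1270)$ and $a_2(1320)$ resonances in $\gamma^*\gamma^*$ collisions:\\ vector meson dominance with the QCD asymptotics of all five amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a vector-dominance representation of the vertices $\gamma^*(Q_1^2)\gamma^*(Q_2^2)\to f_2(1270),\,a_2(1320)$ in which all five helicity amplitudes reach their QCD asymptotics at every ratio $Q_1^2/Q_2^2$. The asymptotics means here the contribution of the quark energy-momentum tensor and its total derivatives to the operator product expansion. We find it in closed form to all orders in the meson mass, and with the $O(\alpha_s)$ corrections as one-dimensional integrals. It is generated exactly by a Lagrangian of two terms, whose relative coefficient is fixed at leading order to $-1/8$ by the Callan--Gross relation. An infinite tower of $\rho$ and $\omega$ excitations reproduces it with exponential accuracy, whereas no finite set of them can reproduce even its leading power. For one real photon the tower is summed explicitly.
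\end{abstract}

\maketitle

Two-photon production of tensor mesons is now measured over a wide range of photon virtualities. The Belle Collaboration has separated the helicity $\lambda=2$, 1, and 0 amplitudes of $\gamma^*\gamma\to f_2(1270)$ up to $Q^2=30$ GeV$^2$ \cite{Belle}. With two virtual photons there are five amplitudes. They are needed for the light-by-light contribution to the muon $g-2$, where existing models disagree even on the sign of the tensor meson term \cite{HSZ,CLMR,MCLR}.

Achasov, Kiselev, and Shestakov \cite{AKS} described the reactions $\gamma^*\gamma\to T$, $T=f_2,a_2$, by the Lagrangian $T_{\mu\nu}F_{\mu\sigma}F_{\nu\sigma}$ with one form factor,
\begin{equation}\label{FT}
F_T(Q^2)=\frac{1}{(1+Q^2/m_\rho^2)(1+Q^2/m_{\rho'}^2)}.
\end{equation}
A compensation between the ground and excited vector mesons then gives the powers of $Q^2$ required by QCD. However, QCD also predicts the coefficients. For one real photon, the leading terms of the three amplitudes are known, along with the $\alpha_s$ and first mass corrections for $\lambda=0$ \cite{BK,BKSV} and the hadronic photon corrections \cite{LR}. For two virtual photons, Hoferichter and Stoffer found the leading power of all five form factors \cite{HS}.

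To our knowledge, no hadronic model reproduces these five functions. Models with a few resonances are matched at selected points \cite{ER}. The holographic model with minimal coupling \cite{KLS,CGN,CLMR} gives two form factors, whose dependence on $Q_1^2/Q_2^2$ differs from that in QCD. Mager {\it et al.} \cite{MCLR} recently stressed this open problem and proposed nonminimal gravitational couplings as a possible remedy.

Below we solve the problem, for an asymptotics that also includes all kinematic mass corrections and the $O(\alpha_s)$ terms.\footnote{We rely on several known ideas. Conformal symmetry fixes the total-derivative terms in the product of two currents, as worked out in coordinate space by Braun, Ji, and Manashov \cite{BJM}. The correlator of two currents and the energy-momentum tensor has two conformal structures \cite{OP}. They correspond to the minimal and Weyl couplings in five dimensions \cite{HM} and can be written as integrals of three Bessel functions \cite{BMS}. Our vector meson tower is that of the hard-wall model \cite{EKSS}, which is known to give the QCD asymptotics for pseudoscalar \cite{GR} and axial-vector \cite{LeR} mesons.} We first calculate the QCD amplitudes, then find their Lagrangian, and finally introduce the vector mesons.

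Let $q_i$ and $\epsilon_i$ be the photon momenta and polarizations, with $q_i^2=-Q_i^2$. The meson is treated as narrow. It has momentum $P=q_1+q_2$, mass $m$, and polarization tensor $e_{\alpha\beta}$, which we may take real. Put
\[
F_i^{\alpha\beta}=q_i^\alpha\epsilon_i^\beta-\epsilon_i^\alpha q_i^\beta,\qquad
Y_i^\beta=P_\alpha F_i^{\alpha\beta},\qquad W_i^\beta=q_{i\alpha}F_i^{\alpha\beta}.
\]
Omitting the factor $4\pi\alpha$, we write the general vertex as\footnote{\label{map}This is a rearrangement of the basis of Ref.~\cite{HS}, which is free of kinematic singularities. The form factors used there are ${\cal F}_1=m[G+(q_1q_2)G_{YY}]$, ${\cal F}_2=m^3G_{YY}$, ${\cal F}_3=m^3(G_{YY}+G_{WY}+G_{YW}+G_{WW})$, ${\cal F}_4=m^3(G_{YY}+G_{YW})$, and ${\cal F}_5=m^3(G_{YY}+G_{WY})$.}
\begin{equation}\label{basis}
A=2e_{\alpha\beta}\left[G\,F_1^{\alpha\sigma}F_2{}^{\beta}{}_{\sigma}+G_{YY}Y_1^\alpha Y_2^\beta+G_{WY}W_1^\alpha Y_2^\beta+G_{YW}Y_1^\alpha W_2^\beta+G_{WW}W_1^\alpha W_2^\beta\right].
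\end{equation}
The model of Ref.~\cite{AKS} keeps only $G$. The function $G_{YW}$ always follows from $G_{WY}$ by $1\leftrightarrow2$.

In the meson rest frame $q_{1,2}=(E_{1,2},0,0,\pm\kappa)$, and
\begin{gather}
\nu\equiv q_1q_2=E_1E_2+\kappa^2=\tfrac12(m^2+Q_1^2+Q_2^2),\nonumber\\
mE_i=\nu-Q_i^2,\qquad \kappa^2=E_i^2+Q_i^2,\qquad m^2\kappa^2=\nu^2-Q_1^2Q_2^2.\label{kin}
\end{gather}
For longitudinal photons we use the unnormalized vectors $\epsilon^L_{1,2}=(\kappa,0,0,\pm E_{1,2})$. The independent amplitudes are defined by the following polarizations:
\[
\begin{array}{lll}
A_2: & e_{xy}=e_{yx}=1, & \epsilon_1=\hat x,\ \epsilon_2=\hat y;\\
A_0: & e_{ij}={\rm diag}(-\frac12,-\frac12,1),\quad & \epsilon_1=\epsilon_2=\hat x;\\
A_{LT}: & e_{xz}=e_{zx}=1, & \epsilon_1=\epsilon_1^L,\ \epsilon_2=\hat x;\\
A_{LL}: & e_{ij}={\rm diag}(-\frac12,-\frac12,1), & \epsilon_i=\epsilon_i^L.
\end{array}
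\]
The fifth is $A_{LT}$ with $1\leftrightarrow2$. For a transverse photon, $(Y_i,W_i)=(mE_i,-Q_i^2)\,\epsilon_i$. For a longitudinal one, their spatial parts are $-Q_i^2(m,E_i)$ times the unit vector along ${\bf q}_i$. Hence Eq.~(\ref{basis}) gives
\begin{align}
A_2&=2\left[\nu G+E_1E_2S-\kappa^2(E_1S_1+E_2S_2)+\kappa^4G_{WW}\right], & A_0&=2\kappa^2G-\tfrac12A_2,\nonumber\\
A_{LT}&=-2Q_1^2\left[E_2(G+S)-\kappa^2S_1\right], & A_{LL}&=-2Q_1^2Q_2^2(G+S),\label{AG}
\end{align}
where
\begin{gather*}
S=m^2G_{YY}+m(E_1G_{WY}+E_2G_{YW})+E_1E_2G_{WW},\\
S_1=mG_{YW}+E_1G_{WW},\qquad S_2=mG_{WY}+E_2G_{WW}.
\end{gather*}

At large $Q_i^2$ the vertex is given by the operator product expansion (OPE). The lowest quark operator that creates $T$ is
\begin{equation}\label{theta}
\theta_{\mu\nu}=\sum_qe_q^2\,\frac i2\,\bar q\left(\gamma_\mu\overleftrightarrow D_\nu+\gamma_\nu\overleftrightarrow D_\mu\right)q,\qquad
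\langle T|\theta_{\mu\nu}|0\rangle=fm^2e_{\mu\nu},
\end{equation}
where $\overleftrightarrow D=\overrightarrow D-\overleftarrow D$ and the quarks are massless. Throughout, {\it the QCD asymptotics means the contribution of $\theta_{\mu\nu}$ and all its total derivatives}. At leading power this is the approximation of the asymptotic distribution amplitude, used in Ref.~\cite{HS}. The omitted operators are discussed at the end.

At order $\alpha_s^0$ the OPE coefficients are those of free quarks, and they do not depend on the external state. We evaluate them on the free $q\bar q$ state of momentum $P$ created by $e^{\mu\nu}\theta_{\mu\nu}$, separately for each flavor. Different conformal primary operators are orthogonal, so this state selects precisely $\theta_{\mu\nu}$ and its derivatives. The required contribution is therefore the projection of the Born amplitude $\gamma^*\gamma^*\to q\bar q$ onto this state, normalized by Eq.~(\ref{theta}).

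Let the quark momenta be $p_{1,2}=\frac m2(1,\pm{\bf n})$, and let $c=n_z$. The exchanged momentum $\ell=p_1-q_1$ has $\ell^2=-(\nu-m\kappa c)$. Put $w=(0,e_{ij}n_j)$ and ${\bf v}={\bf w}-{\bf n}({\bf nw})$. The wave function of the state is $m\,\bar u(p_1)\hat w\,v(p_2)$, where $\hat w=\gamma_\mu w^\mu$. Its square, summed over spins, is $2m^4{\bf v}^2$, with the angular average $\frac25m^4e_{ij}e_{ij}$. The two Born diagrams contribute equally by $C$ invariance. Thus, with a choice of the overall phase,
\begin{equation}\label{proj}
A=-5fm\,\langle R\rangle,\qquad
\langle R\rangle\equiv\int_{-1}^1\frac{R\,dc}{\nu-m\kappa c},\qquad
R=\frac{{\rm Tr}[\hat\epsilon_1\hat\ell\hat\epsilon_2\hat p_2\hat w\hat p_1]}{2m^2},
\end{equation}
where $R$ is averaged over the azimuth. Splitting each triple product of Dirac matrices into its vector and totally antisymmetric parts gives
\[
R=({\bf v}\boldsymbol\epsilon_1)(\ell\epsilon_2)+({\bf v}\boldsymbol\epsilon_2)(\ell\epsilon_1)+\kappa v_z(\epsilon_1\epsilon_2)+
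\begin{vmatrix}
{\bf n}\boldsymbol\epsilon_1&{\bf v}\boldsymbol\epsilon_1&\epsilon_1^0\\
{\bf n}\boldsymbol\ell&{\bf v}\boldsymbol\ell&\ell^0\\
{\bf n}\boldsymbol\epsilon_2&{\bf v}\boldsymbol\epsilon_2&\epsilon_2^0
\end{vmatrix},
\]
with three-dimensional products in boldface. The azimuthal averages are
\begin{align}
R_2&=-\tfrac m4(1-c^4), & R_{LT}&=\tfrac12Q_1^2(1-c^2)(1-2c^2)+c^3(m\kappa-\nu c),\nonumber\\
R_0&=\tfrac34c(1-c^2)(mc-2\kappa), & R_{LL}&=\tfrac32c(1-c^2)\left[\kappa(\nu-m^2)+mE_1E_2c\right].\label{R}
\end{align}

To integrate them we use the Legendre polynomials $P_l$ and define
\begin{equation}\label{L}
L_l=\frac{\langle P_l(c)\rangle}{(m\kappa)^l}=2^{l+1}\int_0^1\frac{(u\bar u)^l\,du}{(uQ_1^2+\bar uQ_2^2+u\bar um^2)^{l+1}},\qquad N_l=L_{l-1}-\nu L_l,
\end{equation}
where $\bar u=1-u$. The two forms of $L_l$ are the Neumann and Heine integrals for the Legendre function of the second kind at $\nu/m\kappa$, as the substitution $u/\bar u=(Q_2/Q_1)e^t$ shows. In particular, $L_l$ is an elementary function. The Legendre recurrence gives
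\begin{equation}\label{rec}
N_l=\frac{l+1}{2l+1}\left(L_{l-1}-m^2\kappa^2L_{l+1}\right)=\frac{l+1}{l}\left(\nu L_l-m^2\kappa^2L_{l+1}\right).
\end{equation}
For the polynomials $U=c(1-c^2)=\frac25(P_1-P_3)$ and $B=\frac87(P_4-P_2)$ we then have $\langle U\rangle=\frac23m\kappa N_2$ and $\langle B\rangle=-2m^2\kappa^2N_3$. Moreover, $\langle cO\rangle=(\nu/m\kappa)\langle O\rangle$ for any odd $O(c)$, and
\[
1-c^4=6cU+B,\qquad(1-c^2)(1-2c^2)=3cU+B,\qquad c^3=\tfrac32U+P_3.
\]
With $g=5fm^2/8$, Eqs.~(\ref{proj}) and (\ref{R}) become
\begin{align}
A_2&=4g\left(2\nu N_2-m^2\kappa^2N_3\right), & A_{LT}&=-8gQ_1^2\left[E_2N_2-m\kappa^2(N_3+Q_2^2L_3)\right],\nonumber\\
A_0&=4g(2\kappa^2-\nu)N_2, & A_{LL}&=-8gQ_1^2Q_2^2N_2.\label{AQ}
\end{align}
Comparison with Eq.~(\ref{AG}) determines $G$ first. Using $E_1Q_2^2+E_2Q_1^2=m(2\kappa^2-\nu)$, we then find in turn
\[
S=gm^2N_3,\qquad S_{1,2}=4gm(N_3+Q_{2,1}^2L_3),\qquad \kappa^2G_{WW}=gm^2\left[3N_3+4(2\kappa^2-\nu)L_3\right].
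\]
With the help of Eq.~(\ref{rec}) we arrive at
\begin{align}
G&=g\left(4N_2-m^2N_3\right), & G_{WY}&=4g\left[N_3+Q_2^2L_3-m^2(N_4+Q_2^2L_4)\right],\nonumber\\
G_{YY}&=g\left(4m^2N_4-6N_3\right), & G_{WW}&=4gm^2\left(2L_3-m^2L_4\right).\label{main}
\end{align}
These expressions are exact in $m^2/Q_i^2$.

Two known limits check them. For $Q_1^2=Q_2^2=Q^2\gg m^2$ one has $L_l=2\,l!/[(2l+1)!!\,Q^{2l+2}]$, and footnote \ref{map} gives
\[
{\cal F}_1=\frac37\,\frac{fm^3}{Q^4},\qquad
({\cal F}_2,{\cal F}_3,{\cal F}_4,{\cal F}_5)=\left(-\frac47,\frac{16}{21},\frac2{21},\frac2{21}\right)\frac{fm^5}{Q^6}.
\]
These are the values of Ref.~\cite{HS}, up to the convention for the common constant.

For $Q_2^2=0$ put $Q_1^2=Q^2$ and $r=1+Q^2/m^2$. The form factors of Ref.~\cite{BKSV} are $T_2=A_2$, $T_1=-mrA_{LT}/Q^2$, and $T_0=A_0$, that is,
\begin{gather}
T_2=m^2r\left(G+mE_1G_{YY}-Q^2G_{WY}\right),\qquad
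T_1=m^2r^2\left(G+m^2G_{YY}+mE_1G_{WY}\right),\nonumber\\
T_0=\tfrac12\left(m^2r^2G-T_2\right).\label{TG}
\end{gather}
In this limit $N_l=2/(l\nu^l)$ and $Q_2^2L_l=0$, so that
\begin{equation}\label{Tqcd}
T_2=\frac{20f}{3}\,\frac{m^2}{Q^2+m^2},\qquad T_1=\frac{10f}{3},\qquad T_0=5f\,\frac{Q^2}{Q^2+m^2}.
\end{equation}
The expansions begin with $20fm^2/3Q^2$, $10f/3$, and $5f(1-m^2/Q^2)$. All four coefficients agree with Eqs.~(4.9)--(4.11) of Ref.~\cite{BKSV} at $\alpha_s=0$ and without the quark-gluon terms. A vertex with $G$ alone gives $T_1/T_0\to2$ instead of $2/3$, whatever the form factor $F_T$.

We next seek a Lagrangian for Eq.~(\ref{main}) in which the two photons enter through separate factors, as vector dominance requires. Introduce a fifth coordinate $\zeta>0$, indices $M=(\mu,\zeta)$, and the flat metric $\eta_{MN}={\rm diag}(1,-1,-1,-1,-1)$. Consider
\begin{equation}\label{Lag}
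{\cal L}=\int d\zeta\left\{-\frac1\zeta\,h_{NL}F^{MN}F_M{}^{L}+\xi\,\zeta\left[\left(\partial_M\partial_K-\tfrac13\eta_{MK}\Box_5\right)h_{NL}\right]F^{MN}F^{KL}\right\}.
\end{equation}
The meson field is $h_{\mu\nu}=e_{\mu\nu}h(\zeta)e^{iPx}$, with $h_{\zeta M}=0$. Each photon field is $\epsilon_{i\mu}{\cal J}_i(\zeta)e^{-iq_ix}$, with $q_i\epsilon_i=0$, no $\zeta$ component, and
\begin{equation}\label{prof}
{\cal J}_i=-\zeta k_i',\qquad k_i=K_0(Q_i\zeta).
\end{equation}
Primes denote $\partial/\partial\zeta$. The first term of Eq.~(\ref{Lag}) is the five-dimensional version of the Lagrangian of Ref.~\cite{AKS}, namely the minimal coupling of Ref.~\cite{KLS}. The second is proportional to the linearized Weyl tensor of $h_{MN}$ contracted with two field strengths. The field strengths of a photon are $F^{\mu\nu}=-i{\cal J}_iF_i^{\mu\nu}$ and $F^{\zeta\nu}=-\zeta k_iW_i^\nu$. Substituting them, we read off
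\begin{align}
G&=\int d\zeta\left[\frac h\zeta-\frac{\xi\zeta}{3}(h''+m^2h)\right]{\cal J}_1{\cal J}_2, & G_{YY}&=\xi\int d\zeta\,\zeta h\,{\cal J}_1{\cal J}_2,\nonumber\\
G_{WW}&=\int d\zeta\left[\frac h\zeta+\frac{\xi\zeta}{3}(2h''-m^2h)\right]\zeta^2k_1k_2, & G_{WY}&=-\xi\int d\zeta\,\zeta^2h'\,k_1{\cal J}_2.\label{int}
\end{align}
{\it These integrals, taken over $0<\zeta<\infty$, coincide identically with Eq.~(\ref{main}) for}
\begin{equation}\label{LO}
h=\frac{10f}{3}\,\zeta^2J_2(m\zeta),\qquad\xi=-\frac18.
\end{equation}

To prove this, put $\varphi_l=\zeta^lJ_l(m\zeta)$ and $\nabla^2=\zeta^{-1}\partial_\zeta\zeta\partial_\zeta$. The Bessel recurrences read
\begin{equation}\label{bes}
\varphi_l'=m\zeta\varphi_{l-1},\qquad\zeta\varphi_l'=2l\varphi_l-m\varphi_{l+1},\qquad\nabla^2\varphi_l=2lm\varphi_{l-1}-m^2\varphi_l.
\end{equation}
With $b_l=l!\,m^l/4$, three integrals are needed:
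\begin{equation}\label{three}
\int\zeta\varphi_lk_1k_2\,d\zeta=b_lL_l,\qquad
\int\frac{\varphi_l}{\zeta}{\cal J}_1{\cal J}_2\,d\zeta=b_lN_l,\qquad
\int\varphi_l'k_1{\cal J}_2\,d\zeta=b_l(N_l+Q_2^2L_l).
\end{equation}
For the first, insert $k_i=\frac12\int_0^\infty(dt_i/t_i)\exp(-t_iQ_i^2-\zeta^2/4t_i)$ and use $\int\zeta\varphi_le^{-\zeta^2/4\sigma}d\zeta=m^l(2\sigma)^{l+1}e^{-m^2\sigma}$. The change $t_1=ut$, $t_2=\bar ut$ then gives Eq.~(\ref{L}). The other two, for $l\ge1$, follow on integrating by parts with
\[
2k_1'k_2'=(\nabla^2-Q_1^2-Q_2^2)(k_1k_2),\qquad(\zeta k_1k_2')'=\zeta(k_1'k_2'+Q_2^2k_1k_2).
\]
By Eqs.~(\ref{LO}) and (\ref{bes}), the integrands of $G$, $G_{YY}$, $G_{WY}$, and $G_{WW}$ are $5f/12$ times
\begin{equation}\label{weights}
\frac{12\varphi_2-m\varphi_3}{\zeta}{\cal J}_1{\cal J}_2,\quad
\frac{m\varphi_4-6\varphi_3}{m\zeta}{\cal J}_1{\cal J}_2,\quad
\frac{4\varphi_3'-m\varphi_4'}{m}k_1{\cal J}_2,\quad
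m\zeta(8\varphi_3-m\varphi_4)k_1k_2,
\end{equation}
respectively. Applying Eq.~(\ref{three}) gives Eq.~(\ref{main}) term by term.

The same Lagrangian also yields the radiative corrections. We use two published results. First, in the conformal scheme the OPE is conformally covariant up to terms proportional to the $\beta$ function, which do not affect the $O(\alpha_s)$ coefficients \cite{Mul,BJM}. Second, the contribution of an even-spin leading-twist primary and all its derivatives to the product of two conserved currents is fixed by its dimension $\Delta$ up to two constants. These constants are determined by the coefficient functions of deep inelastic scattering \cite{BJM}.

Both terms of Eq.~(\ref{Lag}) are invariant under the isometries of the anti-de Sitter metric $\eta_{MN}/\zeta^2$, if $h_{MN}/\zeta^2$ transforms as a tensor. These isometries act as conformal transformations at $\zeta=0$. For any $\Delta$, the two terms therefore define two conserved conformal correlators $\langle jj\theta\rangle$. Their transverse traceless parts are given by Eq.~(\ref{int}) with $h\propto\zeta^2p^{\Delta-2}K_{\Delta-2}(p\zeta)$, where $p^2=-P^2$. Projecting onto a state with $P^2=m^2$ means taking the discontinuity in $P^2$. This removes the contact terms and leaves
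\begin{equation}\label{hD}
h=h_0\,\Gamma(\Delta-1)\,(2/m)^{\Delta-2}\zeta^2J_{\Delta-2}(m\zeta)=h_0\zeta^\Delta\left[1+O(m^2\zeta^2)\right].
\end{equation}

It remains to fix $h_0$ and $\xi$ in the forward limit $P\to0$, $Q_1=Q_2=Q$. There $Y_i=0$, while $G$ and $G_{WW}$ multiply the tensor structures of the structure functions $2xF_1$ and $F_L$:
\[
Q^4G=fm^2(\mu/Q)^{\Delta-4}C_1,\qquad Q^6G_{WW}=fm^2(\mu/Q)^{\Delta-4}C_L.
\]
Here $f=f(\mu)$, and $C_1=C_2-C_L$ and $C_L$ are the coefficients of the second moments. We use
\[
{\cal I}\equiv\int_0^\infty t^{\Delta+1}K_0^2\,dt=\frac{2^{\Delta-1}\Gamma^4(\Delta/2+1)}{\Gamma(\Delta+2)},\qquad\int_0^\infty t^{\Delta+1}K_1^2\,dt=\frac{\Delta+2}{\Delta}\,{\cal I},
\]
and put $\chi=\xi\Delta(\Delta-1)/3$. The matching conditions become
\begin{equation}\label{match}
h_0(1-\chi)\frac{\Delta+2}{\Delta}\,{\cal I}=fm^2\mu^{\Delta-4}C_1,\qquad h_0(1+2\chi)\,{\cal I}=fm^2\mu^{\Delta-4}C_L.
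\end{equation}
This linear system for $h_0$ and $h_0\xi$ is nondegenerate. The two terms of Eq.~(\ref{Lag}) are thus independent and exhaust the allowed structures. Equations (\ref{int}), (\ref{hD}), and (\ref{match}) give all five amplitudes to $O(\alpha_s)$ and to all orders in $m^2/Q_i^2$.

At leading order $\Delta=4$, $C_1=1$, and $C_L=0$, so that Eq.~(\ref{match}) gives $\xi=-1/8$ and $h_0=5fm^2/12$. This is a second, independent derivation of Eq.~(\ref{LO}). It also explains the failure of the minimal coupling: $\xi=0$ means $C_L/C_1=2/3$, in conflict with the Callan--Gross relation.

For the $a_2(1320)$ only the nonsinglet operator contributes.\footnote{For the $f_2(1270)$ one applies Eq.~(\ref{match}) to each multiplicatively renormalized combination of the quark and gluon energy-momentum tensors and adds the results.} Its one-loop data are \cite{BBDM}
\[
\Delta=4+\frac{16\alpha_s}{9\pi},\qquad C_2=1+\frac{\alpha_s}{9\pi},\qquad C_L=\frac{4\alpha_s}{9\pi},
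\]
which give $\xi=-\frac18(1-55\alpha_s/27\pi)$. For $Q_2=0$ and $Q^2\gg m^2$, the integrals (\ref{int}) reduce to $\int_0^\infty t^{a-1}K_0\,dt=2^{a-2}\Gamma^2(a/2)$, and
\[
G:Q^2G_{YY}:Q^2G_{WY}=(1-\chi):\xi\Delta(\Delta+2):-\xi\Delta^2.
\]
Equations (\ref{TG}) and (\ref{match}) then give the corrections to the $\lambda=1$ and $\lambda=2$ amplitudes:
\begin{align}
\frac{T_1}{T_0}&=\frac{\Delta-2+(\Delta+2)C_L/C_1}{\Delta-1}=\frac23\left(1+\frac{44\alpha_s}{27\pi}+\dots\right),\nonumber\\
\frac{Q^2T_2}{m^2T_0}&=\frac{\Delta+(\Delta-4/\Delta)C_L/C_1}{\Delta-1}=\frac43\left(1+\frac{5\alpha_s}{27\pi}+\dots\right).\label{NLO}
\end{align}
The higher-spin operators omitted here are those of the conformal scheme.

The vector mesons can now be introduced. We take the $\rho$ and $\omega$ families to be degenerate. In Eq.~(\ref{int}) we keep $h$ and $\xi$, restrict the integration to $\zeta<\zeta_0$, and replace $k_i$ by
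\begin{equation}\label{hw}
k(Q,\zeta)=K_0(Q\zeta)-\frac{K_0(Q\zeta_0)}{I_0(Q\zeta_0)}I_0(Q\zeta)=\sum_{n=1}^\infty\frac{u_n(0)u_n(\zeta)}{Q^2+M_n^2},
\end{equation}
again with ${\cal J}=-\zeta k'$. The masses obey $J_0(M_n\zeta_0)=0$, and the functions $u_n\propto J_0(M_n\zeta)$ are orthonormal with the weight $\zeta$. Setting $M_1=m_\rho=0.775$ GeV gives $\zeta_0=3.103$ GeV$^{-1}$ and $M_2=1.78$ GeV. The resulting vertex is gauge invariant, Bose symmetric, and free of kinematic singularities. It has the following two properties.

First, {\it each of the five functions is an unsubtracted sum of vector meson poles, and the residues compensate one another}:
\begin{equation}\label{poles}
G_a=\sum_{n=1}^\infty\frac{g_{a,n}(Q_2^2)}{Q_1^2+M_n^2},\qquad
\lim_{Q_1^2\to\infty}\sum_{n=1}^\infty\frac{g_{a,n}(Q_2^2)}{1+M_n^2/Q_1^2}=0.
\end{equation}
Indeed, in the terms containing ${\cal J}_1$ we can integrate by parts without a boundary term, since $k(Q,\zeta_0)=0$. For fixed $Q_2>0$, every function then takes the form $\int_0^{\zeta_0}\zeta\psi_ak_1\,d\zeta$, where $\psi_a$ is independent of $Q_1$ and $|\psi_a|\le{\rm const}\cdot\zeta^2$. Because $u_n^2(0)=O(n)$ and $M_n\sim\pi n/\zeta_0$, the coefficients of $u_n(\zeta)$ in Eq.~(\ref{hw}) are square summable. The pole series therefore converges absolutely, by the Cauchy--Schwarz inequality. Finally, $0\le k_1\le K_0(Q_1\zeta)$ implies $G_a=O(Q_1^{-4})$, which proves the second relation.

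Second, {\it for $Q_1,Q_2\to\infty$ at any fixed ratio, all five functions differ from their QCD expressions by less than any power of $1/Q_i$}. For $\zeta\le\zeta_0$ we have
\[
|k-K_0(Q\zeta)|\le K_0(Q\zeta_0),\qquad|{\cal J}-Q\zeta K_1(Q\zeta)|\le Q\zeta_0K_0(Q\zeta_0),
\]
and both bounds decrease exponentially with $Q$. The discarded region $\zeta>\zeta_0$ is exponentially small too, because $h$ and its derivatives grow only as powers of $\zeta$. The same argument covers a real second photon, for which ${\cal J}_2=1$ both before and after the replacement.

{\it Infinitely many vector states are necessary} for the second property, already at leading power and leading order. Suppose that $G$ has only $n_0$ poles at fixed positions in $Q_1^2$, with arbitrary residues depending on $Q_2^2$, plus a polynomial in $Q_1^2$ of bounded degree. Let $H(t)$ be the limit of $Q_2^4G$ as $Q_2^2\to\infty$ at fixed $t=Q_1^2/Q_2^2$. Clearing the denominators shows that $t^{n_0}H(t)$ is a pointwise limit of polynomials of bounded degree, and hence a polynomial. On the other hand,
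\[
0<N_2=\frac32\int_{-1}^1\frac{c^2(1-c^2)\,dc}{\nu^2-m^2\kappa^2c^2}\le\frac1{\nu^2},
\]
so Eq.~(\ref{main}) requires $|H(t)|\le10|f|m^2/(1+t)^2$, with $H(1)=fm^2\ne0$. A Laurent polynomial that is bounded at $t\to0$ and vanishes at $t\to\infty$ is zero, which is a contradiction.

For one real photon the leading-order tower can be summed. The role of Eq.~(\ref{FT}) is taken by the infinite product
\begin{equation}\label{Pi}
\Pi(Q^2)={\cal J}(Q,\zeta_0)=\frac1{I_0(Q\zeta_0)}=\prod_{n=1}^\infty\frac1{1+Q^2/M_n^2}.
\end{equation}
The last two integrals of Eq.~(\ref{three}) both become $y_l=\int_0^{\zeta_0}\varphi_l'k\,d\zeta$. By Eq.~(\ref{weights}),
\[
(G,\ G_{YY},\ G_{WY})=\frac{5f}{12}\left(12y_2-my_3,\ \ y_4-\frac{6y_3}{m},\ \ \frac{4y_3}{m}-y_4\right).
\]
Green's identity for $\varphi_l$ and $k$, together with Eq.~(\ref{bes}), gives
\[
mr\,y_{l+1}=2l\,y_l-\varphi_l(\zeta_0)\Pi+\delta_{l0}.
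\]
Put $d_l=(m\zeta_0)^lJ_l(m\zeta_0)$ and $\Phi=m^2ry_2=2(1-d_0\Pi)/r-d_1\Pi$. Then Eq.~(\ref{TG}) yields
\begin{align}
T_2&=\frac{10f}{3}\left[\Phi+\frac{r(2d_2-d_3)}{16}\,\Pi\right],\nonumber\\
T_1&=\frac{10f}{3}\,r\left[\frac\Phi2+\frac{r(4d_2-d_3)}{16}\,\Pi\right],\label{Tfull}\\
T_0&=\frac{10f}{3}\left[\frac{3Q^2}{4m^2}\,\Phi+\frac{r\,d_3}{32}\,\Pi\right].\nonumber
\end{align}
Setting $\Pi=0$ returns Eq.~(\ref{Tqcd}). The unphysical pole of Eq.~(\ref{Tqcd}) at $Q^2=-m^2$ is absent here, since $d_0\Pi=1$ at that point.

The change of the dominant helicity can be seen in the angular distributions of $\gamma^*\gamma\to f_2\to\pi\pi$ and $\gamma^*\gamma\to a_2\to\pi^0\eta$. The normalized vertices of Ref.~\cite{AKS} are, up to signs and a common factor, $V^{(2)}=T_2$, $V^{(1)}=QT_1/(\sqrt2\,mr)$, and $V^{(0)}=\sqrt{2/3}\,T_0$. Already at $Q^2=4$ GeV$^2$ one has $\Pi\approx0.012$. When $\Pi$ is neglected,
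\begin{equation}\label{ratio}
|V^{(2)}|^2:|V^{(1)}|^2:|V^{(0)}|^2=1:\frac{Q^2}{8m^2}:\frac{3Q^4}{8m^4},
\end{equation}
with no further mass corrections. The one-form-factor model gives $1:Q^2/2m^2:Q^4/6m^4$ instead. The share of $\lambda=1$ in the sum of the three squares reaches 38\% in that model, but stays below 10\% in Eq.~(\ref{ratio}).

These results have definite limits. We have omitted the higher-spin twist-two operators and the quark-gluon primaries. They bring independent nonperturbative constants and can enter at the same powers as the terms retained. For the $f_2(1270)$, the gluon transversity operator also adds to $T_2$ an $O(\alpha_s)$ term with no power suppression \cite{BK}. Moreover, the cutoff $\zeta_0$ and the spectrum $M_n$ are a model of long distances. Terms proportional to $\Pi(Q_1^2)\Pi(Q_2^2)$ may be added to the five functions without moving the poles or changing the asymptotics. The values for two real photons are therefore model dependent.

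In summary, the Lagrangian (\ref{Lag}) generates exactly the contribution of the quark energy-momentum tensor to all five $\gamma^*\gamma^*\to T$ amplitudes, including all kinematic mass corrections and the $O(\alpha_s)$ terms. With the tower (\ref{hw}), the compensation between the ground vector states and their radial excitations reproduces the powers, the coefficients, and the dependence on $Q_1^2/Q_2^2$ of this contribution.

Finally, we compare the simplest version, Eq.~(\ref{Tfull}), with the real-photon data. For $m=1.275$ GeV one has $m\zeta_0=3.956$ and $(d_0,d_1,d_2,d_3)=(-0.400,-0.194,5.87,26.5)$. Hence $T_2(0)=6.90f$ and $T_0(0)=2.76f$. We take $f=(5\sqrt2/18)f_q$, with $f_q=101(10)$ MeV at the scale 1 GeV \cite{BKSV}. With no parameter adjusted to two-photon data,
\[
\Gamma(f_2\to\gamma\gamma)=\frac{\pi\alpha^2}{5m}\left[T_2^2(0)+\tfrac23T_0^2(0)\right]=2.2\pm0.4\ {\rm keV},
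\]
where the error reflects $f_q$ only. About 10\% of this width comes from $\lambda=0$. The amplitude analysis of Ref.~\cite{DP} gives $2.93\pm0.40$ keV and $(8.6\pm1.7)\%$, while the measurements quoted in Ref.~\cite{AKS} put the $\lambda=0$ fraction below 5\%. We have not fitted the single-tag data \cite{Belle}. Equation (\ref{Tfull}) describes their three form factors with the single constant $f$, so such a fit would test the size of the omitted terms.

\begin{thebibliography}{99}
\bibitem{Belle} M. Masuda {\it et al.} (Belle Collaboration), Phys. Rev. D {\bf 93}, 032003 (2016).
\bibitem{HSZ} M. Hoferichter, P. Stoffer, and M. Zillinger, JHEP {\bf 02}, 121 (2025).
\bibitem{CLMR} L. Cappiello, J. Leutgeb, J. Mager, and A. Rebhan, JHEP {\bf 07}, 033 (2025).
\bibitem{MCLR} J. Mager, L. Cappiello, J. Leutgeb, and A. Rebhan, arXiv:2609.39720.
\bibitem{AKS} N. N. Achasov, A. V. Kiselev, and G. N. Shestakov, {\it Study of the $f_2(1270)$ and $a_2(1320)$ resonances in $\gamma^*(Q^2)\gamma$ collisions}, arXiv preprint (September 2015).
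\bibitem{BK} V. M. Braun and N. Kivel, Phys. Lett. B {\bf 501}, 48 (2001).
\bibitem{BKSV} V. M. Braun, N. Kivel, M. Strohmaier, and A. A. Vladimirov, JHEP {\bf 06}, 039 (2016), arXiv:1603.09154.
\bibitem{LR} B.-X. Liu and S.-Q. Ren, arXiv:2608.08054.
\bibitem{HS} M. Hoferichter and P. Stoffer, JHEP {\bf 05}, 159 (2020), arXiv:2004.06127.
\bibitem{ER} E. J. Estrada and P. Roig, JHEP {\bf 01}, 070 (2026).
\bibitem{KLS} E. Katz, A. Lewandowski, and M. D. Schwartz, Phys. Rev. D {\bf 74}, 086004 (2006).
\bibitem{CGN} P. Colangelo, F. Giannuzzi, and S. Nicotri, Phys. Rev. D {\bf 109}, 094036 (2024).
\bibitem{BJM} V. M. Braun, Y. Ji, and A. N. Manashov, JHEP {\bf 03}, 051 (2021), arXiv:2011.04533, Sec.~3.
\bibitem{OP} H. Osborn and A. C. Petkou, Annals Phys. {\bf 231}, 311 (1994).
\bibitem{HM} D. M. Hofman and J. Maldacena, JHEP {\bf 05}, 012 (2008).
\bibitem{BMS} A. Bzowski, P. McFadden, and K. Skenderis, JHEP {\bf 03}, 111 (2014).
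\bibitem{EKSS} J. Erlich, E. Katz, D. T. Son, and M. A. Stephanov, Phys. Rev. Lett. {\bf 95}, 261602 (2005).
\bibitem{GR} H. R. Grigoryan and A. V. Radyushkin, Phys. Rev. D {\bf 77}, 115024 (2008).
\bibitem{LeR} J. Leutgeb and A. Rebhan, Phys. Rev. D {\bf 101}, 114015 (2020).
\bibitem{Mul} D. M\"uller, Phys. Rev. D {\bf 58}, 054005 (1998), arXiv:hep-ph/9704406.
\bibitem{BBDM} W. A. Bardeen, A. J. Buras, D. W. Duke, and T. Muta, Phys. Rev. D {\bf 18}, 3998 (1978).
\bibitem{DP} L.-Y. Dai and M. R. Pennington, Phys. Lett. B {\bf 736}, 11 (2014); Phys. Rev. D {\bf 90}, 036004 (2014).
\end{thebibliography}

\end{document}
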